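\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the approximate union closed theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chase and Lovett proved that if a set system contains the union of almost every pair of its members, then some element lies in at least a $\frac{3-\sqrt5}{2}-o(1)$ fraction of its members. We give a short, self-contained proof. The key entropy inequality follows from two series expansions, one with convex terms and one whose terms are squares. The error term also becomes simpler and smaller: if at most an $\eps$ fraction of the unions are missing, then at most $\eps$ is lost in the bound.
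\end{abstract}

\section{Introduction}

Frankl's union closed conjecture asserts that if a finite set system $\F$ is closed under unions and has a nonempty member, then some element lies in at least half of its members. Gilmer \cite{gilmer} used entropy to prove this with $\frac1{100}$ instead of $\frac12$. His constant was soon raised to $\psi:=\frac{3-\sqrt5}{2}\approx0.38$ in \cite{ahs,cl,pebody,sawin}. Chase and Lovett \cite{cl} showed moreover that the bound survives when a few unions are missing.

\begin{definition}[Approximate union closed set system]
A set system $\F\subseteq 2^{[n]}$ is \emph{$(1-\eps)$-approximate union closed} if at most $\eps|\F|^2$ of the pairs $(A,B)\in\F^2$ have $A\cup B\notin\F$.
\end{definition}

Their theorem states that for $\eps<1/2$, such a system has an element in at least a $\psi-\delta$ fraction of its members, where $\delta=2\eps\bigl(1+\frac{\log(1/\eps)}{\log|\F|}\bigr)$. This expression requires $|\F|\ge2$, and it is at least $2\eps$. The following statement therefore implies theirs.

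\begin{theorem}
\label{thm:main}
If $\F$ is $(1-\eps)$-approximate union closed and $|\F|\ge2$, then some element lies in at least $(\psi-\eps)|\F|$ members of $\F$.
\end{theorem}

For exactly union closed systems, constants slightly above $\psi$ are known; see \cite{sawin,cs,jiang}. For approximate ones no such improvement is possible, by the following construction, which we quote only for context.

\begin{example}[Chase and Lovett \cite{cl}]
Take all subsets of $[n]$ whose size is either exactly $\lceil\psi n+n^{2/3}\rceil$ or at least $(1-\psi)n$. As $n\to\infty$, this system is $(1-o(1))$-approximate union closed, and every element lies in a $\psi+o(1)$ fraction of its members.
\end{example}

\paragraph{Earlier proofs.}
The difficulty of the theorem lies in a two-variable inequality for the binary entropy function, Corollary~\ref{cor:two} below. Chase and Lovett reduce it to one variable by extending a ratio continuously to the closed square, showing that its minimum is interior, and analyzing the stationary points. The resulting inequality, Claim~\ref{claim:one}, goes back to work of Boppana in the 1980s. It has a computer-assisted proof \cite{ahs} and several proofs by hand, of which the simplest we know are those of Boppana \cite{boppana} and Ho \cite{ho}. Boppana computes a third derivative and counts zeros with Rolle's theorem. Ho, who treats all exponents, finds the endpoint limits of a ratio and classifies its critical points, using the monotonicity of an auxiliary function built from logarithmic means.

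Our new observation is that the difference of the two sides of Boppana's inequality, divided by $x^2(1-x)$, is \emph{convex}, and that this can be read off term by term from the series of the logarithm. It is then enough to evaluate the difference and its first derivative at one point. The passage to two variables is a one-line identity. Thus neither step involves counting zeros, classifying critical points, or finding limits of ratios at the boundary.

The double zero that we use also appears in \cite{boppana}. Claim~\ref{claim:squares} is a form of the concavity of $u\mapsto e^uh(e^{-u})$, where $h$ is the binary entropy; this concavity, and the series behind it, appear in Jiang \cite{jiang}. Claim~\ref{claim:union} is Gilmer's chain rule argument \cite{gilmer}, in the form given in \cite{cl}. We include all the proofs.

\section{Preliminaries}

We use natural logarithms; the value of $\delta$ above does not depend on the base. The only facts we need about the Shannon entropy $H$ are the chain rule and that conditioning on more information cannot increase entropy. Write $h(x)=-x\log x-(1-x)\log(1-x)$, with $h(0)=h(1)=0$. Put
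\[
\varphi=1-\psi=\frac{\sqrt5-1}{2},\qquad \tau=\frac1\varphi,\qquad\text{so that}\qquad \varphi^2=1-\varphi\quad\text{and}\quad\tau<\frac53 .
\]
For $0<x<1$ define
\[
L(x)=\frac{-\log(1-x)}{x}=\sum_{k\ge1}\frac{x^{k-1}}{k},
\qquad
g(x)=\frac{h(x)}{x}=-\log x+(1-x)L(x).
\]
Differentiation gives $g'(x)=\log(1-x)/x^2$.

\section{Analytic claims}

We begin with Boppana's inequality $h(x^2)\ge\tau xh(x)$, written in terms of $g$.

\begin{claim}
\label{claim:one}
For $0<x<1$ we have $g(x^2)\ge\tau g(x)$.
\end{claim}

\begin{proof}
Let $D(x)=g(x^2)-\tau g(x)$. Since $\varphi^2=1-\varphi$, we have
\[
D(\varphi)=\frac{h(\varphi^2)-h(\varphi)}{\varphi^2}=0,
\qquad
D'(\varphi)=\frac{2\log(1-\varphi^2)-\log(1-\varphi)}{\varphi^3}=0 .
\]
So $D(x)/(1-x)$ is tangent to the $x$-axis at $\varphi$, and it suffices to show that this function is convex on $(0,1)$. Using $-\log x=(1-x)L(1-x)$ and $(1+x)L(x^2)=\sum_{k\ge1}x^{k-1}/\lceil k/2\rceil$, we get
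\begin{align*}
\frac{D(x)}{1-x}
&=(2-\tau)L(1-x)+(1+x)L(x^2)-\tau L(x)\\
&=\sum_{k\ge1}\frac1k\left[(2-\tau)(1-x)^{k-1}+\Bigl(\frac{k}{\lceil k/2\rceil}-\tau\Bigr)x^{k-1}\right].
\end{align*}
Every bracket is convex. For $k\le2$ it is affine. For $k=3$ it is a quadratic with leading coefficient $\frac72-2\tau>0$. For $k\ge4$ both powers have positive coefficients, because $k/\lceil k/2\rceil\ge\frac53>\tau$.
\end{proof}

\begin{claim}
\label{claim:squares}
For $0<x,y<1$ we have $2g(xy)\ge g(x^2)+g(y^2)$.
\end{claim}

\begin{proof}
Multiplying out $(1-x)L(x)$ gives $g(x)=1-\log x-\sum_{k\ge1}\frac{x^k}{k(k+1)}$. Hence
\[
2g(xy)-g(x^2)-g(y^2)=\sum_{k\ge1}\frac{(x^k-y^k)^2}{k(k+1)}\ge0. \qedhere
\]
\end{proof}

The two claims give $2g(xy)\ge\tau\bigl(g(x)+g(y)\bigr)$. Multiplying by $xy/2$ yields the following inequality, which extends to the closed square because $h$ is continuous.

\begin{corollary}
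\label{cor:two}
All $x,y\in[0,1]$ satisfy $h(xy)\ge\frac{\tau}{2}\bigl(yh(x)+xh(y)\bigr)$.
\end{corollary}

\section{Proof of the main theorem}

We identify a set $A\subseteq[n]$ with its indicator vector, and write $A_{<i}=(A_1,\dots,A_{i-1})$.

\begin{claim}
\label{claim:union}
Let $A,B$ be independent, identically distributed random subsets of $[n]$, with $\Pr[i\notin A]\ge p$ for every $i$. Then $Z=A\cup B$ satisfies $H(Z)\ge\tau p\,H(A)$.
\end{claim}

\begin{proof}
Fix $i$. The random variables $X=\Pr[A_i=0\mid A_{<i}]$ and $Y=\Pr[B_i=0\mid B_{<i}]$ are independent and identically distributed, with $\E X\ge p$ and $\E h(X)=H(A_i\mid A_{<i})$. The pair $(A_{<i},B_{<i})$ determines $Z_{<i}$, and given this pair, $Z_i=0$ with probability $XY$. By Corollary~\ref{cor:two},
\[
H(Z_i\mid Z_{<i})\ge H(Z_i\mid A_{<i},B_{<i})=\E h(XY)\ge\tau\,\E X\cdot\E h(X)\ge\tau p\,H(A_i\mid A_{<i}).
\]
Now sum over $i$ and apply the chain rule to both sides.
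\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=|\F|$, and let $1-p$ be the largest fraction of members of $\F$ that share an element. Draw $A,B$ from $\F$ uniformly and independently, and let $P$ be the distribution of $Z=A\cup B$. Claim~\ref{claim:union} gives $H(Z)\ge\tau p\log N$.

To bound $H(Z)$ from above, give weight $w(z)=1/N$ to each $z\in\F$, and weight $w(z)=2/N^2$ to each possible union $z\notin\F$. A union of the second kind comes from two different members of $\F$, in either order, so it has $w(z)\le P(z)$. The total weight is therefore at most $1+\Pr[Z\notin\F]\le1+\eps$. Since $\log t\le t-1$,
\[
H(Z)=\E\log\frac1{w(Z)}+\E\log\frac{w(Z)}{P(Z)}
\le\Bigl(\log N+\eps\log\frac N2\Bigr)+\eps
\le\Bigl(1+\frac{\eps}{\log2}\Bigr)\log N,
\]
where the last step uses $\log\frac N2+1\le\frac{\log(N/2)}{\log 2}+1=\frac{\log N}{\log 2}$, valid for $N\ge2$.

Comparing the two bounds on $H(Z)$, and noting that $\varphi<0.62<\log2$, we find
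\[
p\le\varphi+\frac{\varphi}{\log2}\,\eps\le\varphi+\eps .
\]
That is, $1-p\ge\psi-\eps$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ahs} R. Alweiss, B. Huang, M. Sellke. Improved lower bound for Frankl's union-closed sets conjecture. Electronic Journal of Combinatorics 31(3), P3.35, 2024.

\bibitem{boppana} R. B. Boppana. A useful inequality for the binary entropy function. arXiv:2301.09664, January 2023.

\bibitem{cl} Z. Chase, S. Lovett. Approximate union closed conjecture. arXiv:2211.11689, November 2022.

\bibitem{cs} S. Costa, A. Sadhu. Beyond Liu's 0.382709 threshold for the union-closed sets conjecture. arXiv:2610.02295, October 2026.

\bibitem{gilmer} J. Gilmer. A constant lower bound for the union-closed sets conjecture. arXiv:2211.09055, November 2022.

\bibitem{ho} B. S. Ho. A generalization of Boppana's entropy inequality. arXiv:2601.19327, January 2026.

\bibitem{jiang} Y. Jiang. Entropy bounds and global couplings for union-closed families. arXiv:2609.08291, September 2026.

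\bibitem{pebody} L. Pebody. Extension of a method of Gilmer. arXiv:2211.13139, November 2022.

\bibitem{sawin} W. Sawin. An improved lower bound for the union-closed set conjecture. arXiv:2211.11504, November 2022.

\end{thebibliography}

\end{document}
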